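\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\q}{\mathbb{Q}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The rank conjecture over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The rank filtration arises whenever one tries to describe higher
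$K$-groups by matrices of bounded size. It is tied to homology stability
\cite{suslin}, \cite{nes-suslin}, to the expression of $K$-theory by
polylogarithms \cite{goncharov}, \cite{krs}, and to linear algebraic
cycles \cite{dejeu}.

For a commutative ring $R$, the group $K_n(R)_\q$ is the primitive part
of $H_n(\GL(R),\q)$. Let $F_rK_n(R)_\q$ consist of the primitive classes
that come from $H_n(\GL_r(R),\q)$. Suslin's rank conjecture says that,
when $R$ is an infinite field, this filtration is complementary to the
$\gamma$-filtration:
\begin{equation}\label{rank}
K_n(R)_\q=F_rK_n(R)_\q\oplus\gamma^{r+1}K_n(R)_\q .
\end{equation}
In its sharper form, studied by de Jeu \cite{dejeu}, it says that $F_r$
is the sum of the Adams eigenspaces $K_n^{(w)}(R)$ with $w\le r$.

Borel and Yang proved the conjecture for number fields \cite{borel-yang}.
For an arbitrary infinite field, the cases $r=1$ and $r\ge n-1$ are
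classical; the latter comes from Suslin's stability theorem
\cite{suslin}, \cite{soule}. That theorem holds for local rings with
infinite residue field \cite{nes-suslin} and for rings with many units
\cite{guin}, and these cases of (\ref{rank}) carry over to such local
rings. See \cite{elbaz} for degree three. Rognes' \emph{stable} rank
conjecture, recently disproved by Kupers and Sierra \cite{kupers-sierra},
concerns a different filtration.

This leaves the question whether (\ref{rank}) holds over all local rings
with infinite residue field when $2\le r\le n-2$. To our knowledge no
case of it has been decided. We show that the answer is negative for
every such pair $(n,r)$. More precisely, for each $n\ge4$ we give a
one-dimensional local domain $R$, essentially of finite type over $\q$,
such that
\[
K_n^{(w)}(R)\not\subseteq F_rK_n(R)_\q+\gamma^{r+1}K_n(R)_\q
\]
whenever $2\le w\le r\le n-2$ and $w\equiv r \pmod 2$. The same holds for
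the Artinian ring $A_n=\q[x_1,\dots,x_n]/(x_1,\dots,x_n)^2$. In
particular, for even $n\ge4$ there are classes of weight two that do not
come from $\GL_{n-2}$.

For $A_n$ we also determine the rank filtration on the multilinear part
of $K_n$. Its $r$-th step is dual to the multilinear part of the free
algebra on $n-1$ generators with the identity $y^r=0$. It therefore
vanishes for $n>r^2$, although the part of weight two has dimension
$(n-2)!$.

We do not settle the conjecture for fields. All our rings are singular,
and the classes we construct vanish over fields.

The closest earlier work is that of Geller and Weibel
\cite{geller-weibel}. They computed the weight components of Loday's
symbols \cite{loday} and deduced that Beilinson--Soul\'e vanishing fails
for singular rings. Our classes are built from these symbols too, but
they also occur in weights allowed by the vanishing conjecture, for
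instance in $K_5^{(3)}$. The description of Adams operations by traces
and cyclic words goes back to Loday and Procesi \cite{loday-procesi}.

For the proof we attach a cohomology class of $\GL(R)$ to each cyclic
word. The Cayley--Hamilton theorem makes some of these classes
decomposable on $\GL_r(R)$. The main theorem follows by computing the
weight components of these classes, which involve the Bernoulli numbers.

\subsection*{Notation}
Rings are commutative, except for free associative algebras and matrix
algebras. A local ring $R$ has maximal ideal $\m$ and residue map
$\epsilon:R\to k$. We write $H_i(G)$ for $H_i(G,\q)$, and from now on
$K_n(R)$ stands for $K_n(R)\otimes\q$. For commuting elements
$g_1,\dots,g_n\in G$ we put
\[
\mathbf c(g_1,\dots,g_n)=\sum_{\sigma\in S_n}\sgn(\sigma)\,
[g_{\sigma(1)}|\cdots|g_{\sigma(n)}]\in H_n(G).
\]

\section{Rank and weight over local rings}

Let $R$ be a local ring and $n\ge1$. Block sum of matrices makes
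$H_*(\GL(R))$ a connected, commutative and cocommutative Hopf algebra. By
the Milnor--Moore theorem \cite{milnor-moore}, $K_n(R)$ is its space of
primitive elements of degree $n$, and is a complement to the span of the
products of elements of positive degree. We denote the resulting natural
projection by
\[
\pi:H_n(\GL(R))\to K_n(R).
\]

\begin{dfn}
The \emph{rank filtration} of $K_n(R)$ is
\[
F_rK_n(R)=K_n(R)\cap\im\big(H_n(\GL_r(R))\to H_n(\GL(R))\big).
\]
\end{dfn}

We need two facts about the Adams operations $\psi^m$, $m\ge1$; see
\cite{kratzer}, \cite{soule} or \cite[IV.5]{weibel}. First,
$K_n(R)=\bigoplus_wK_n^{(w)}(R)$, where $\psi^m$ acts on $K_n^{(w)}(R)$
by $m^w$, and
\[
\gamma^{r+1}K_n(R)=\bigoplus_{w>r}K_n^{(w)}(R).
\]
Second, a representation $\rho:\GL_r\to\GL_N$ over $\z$ gives a map
$B\GL_r(R)\to B\GL(R)^+$, and this assignment extends additively to
virtual representations. The operation $\psi^m$ is induced by a self-map
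of $B\GL(R)^+$ whose restriction to $B\GL_r(R)$ is, up to weak homotopy,
the map given by the virtual representation with character
$g\mapsto\tr(g^m)-r$.

\begin{dfn}
A \emph{cross of size $n$} in $R$ is a sequence $x_1,\dots,x_n\in\m$,
linearly independent in $\m/\m^2$, such that $x_ix_j=0$ for $i\ne j$.
\end{dfn}

The variables form a cross in $A_n$, and also in the local ring at the
origin of the union of the coordinate axes in affine $n$-space. A domain
has no cross of size at least two, but its completion may. The ring
\[
D_n=\{f\in\q(t): f \text{ is regular at } 1,\dots,n
\text{ and } f(1)=\dots=f(n)\}
\]
is the local ring at the singular point of the curve obtained by gluing
$n$ points of the affine line. It is a one-dimensional local domain with
completion $\q[[x_1,\dots,x_n]]/(x_ix_j:i\ne j)$.

\begin{lem}\label{derivations}
Let $k$ have characteristic zero and let $x_1,\dots,x_n$ be a cross in
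$R$. There are derivations $\delta_1,\dots,\delta_n:R\to k$ with
$\delta_i(x_i)=1$ and $\delta_i(x_j)=0$ for $i\ne j$.
\end{lem}
\begin{proof}
By Cohen's theorem $R/\m^2\simeq k\oplus\m/\m^2$. Compose the projection
to $\m/\m^2$ with linear forms dual to the $x_i$.
\end{proof}

From now on the residue field $k$ has characteristic zero.

\section{Cohomology classes of cyclic words}\label{classes}

Fix $n\ge2$ and derivations $\delta_1,\dots,\delta_n:R\to k$. For
$g\in\GL_r(R)$ put
\[
d_i(g)=\delta_i(g)\,\epsilon(g)^{-1}\in M_r(k).
\]
Then $d_i(gh)=d_i(g)+\Ad(\epsilon g)\,d_i(h)$, so $d_i$ is a $1$-cocycle
with values in the adjoint module. A $\GL_r(k)$-invariant multilinear
form $T:M_r(k)^n\to k$ thus gives a class $[T]\in H^n(\GL_r(R),k)$,
represented by
\[
(g_1,\dots,g_n)\mapsto
T\big(d_1(g_1),\ \Ad(\epsilon g_1)d_2(g_2),\ \dots,\
\Ad(\epsilon(g_1\cdots g_{n-1}))d_n(g_n)\big).
\]
Up to sign, it is the image of $d_1\cup\dots\cup d_n$ under $T$. We use
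the same notation for a form in the variables indexed by a subset
$I\subseteq\{1,\dots,n\}$; its class is formed with the $d_i$, $i\in I$,
and has degree $|I|$. If $T'$ and $T''$ involve disjoint sets of
variables, graded commutativity of the cup product gives
\begin{equation}\label{cup}
[T'T'']=\pm[T']\cup[T''].
\end{equation}

Let $v\in\q\langle X_1,\dots,X_n\rangle$ be multilinear in a non-empty
set of variables. Define
\[
\tau(v)=[\tr v].
\]
This class depends only on $v$ modulo commutators. Since
$d_i(g\oplus h)=d_i(g)\oplus d_i(h)$, the restriction of $\tau(v)$ to
$\GL_r(R)\times\GL_s(R)$ is the sum of the classes $\tau(v)$ pulled back
from the two factors. So $\tau(v)$ defines a class in $H^*(\GL(R),k)$
which is \emph{additive} for block sum. In particular it vanishes on
products of homology classes of positive degree.

Let $\A=\q\langle X_1,\dots,X_{n-1}\rangle$, and let $W\subset\A$ be the
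subspace of polynomials that are multilinear in all $n-1$ variables.
Every multilinear word in $X_1,\dots,X_n$ has exactly one rotation that
begins with $X_n$. Hence $u\mapsto X_nu$ identifies $W$ with the span of
the multilinear cyclic words. We define
\[
\Phi:K_n(R)\to\Hom_\q(W,k),\qquad
\Phi(\xi)(u)=\langle\tau(X_nu),\xi\rangle .
\]

The space $W$ carries a grading and a filtration. Let $\A^{(j)}$ be the
span of the powers $\ell^j$, where $\ell\in\A$ is a Lie polynomial. By
the Poincar\'e--Birkhoff--Witt theorem $\A=\bigoplus_j\A^{(j)}$, and each
summand is multigraded. Thus
\[
W=\bigoplus_{j=1}^{n-1}W^{(j)},\qquad W^{(j)}=W\cap\A^{(j)} .
\]
Let $N_r$ be the intersection of $W$ with the two-sided ideal of $\A$
generated by the powers $y^r$, where $y$ has no constant term. By
polarization, $N_r$ is spanned by the elements
\begin{equation}\label{generators}
a\Big(\sum_{\sigma\in S_r}m_{\sigma(1)}\cdots m_{\sigma(r)}\Big)b
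\end{equation}
of $W$, where $a,b,m_1,\dots,m_r$ are words and the $m_i$ are non-empty.

\begin{prp}\label{key}
{\rm (i)} If $\xi\in K_n^{(w)}(R)$, then $\Phi(\xi)$ vanishes on
$W^{(j)}$ for $j\ne w-1$.
\par{\rm (ii)} If $\xi\in F_rK_n(R)$, then $\Phi(\xi)$ vanishes on $N_r$.
\par{\rm (iii)} Suppose that $x_1,\dots,x_n$ is a cross in $R$ and that
the $\delta_i$ are as in Lemma \ref{derivations}. Then every element of
$\Hom_\q(W,\q)$ is of the form $\Phi(\xi)$, with a class $\xi$ that maps
to zero under every homomorphism from $R$ to a field.
\end{prp}

The proof is given in Section \ref{proof}, after we have compared the
grading of $W$ with its filtration.

\section{The weights of a nil identity}

Make the free associative algebra a Hopf algebra by declaring the
variables primitive. Let $\Psi^m$ be the $m$-th convolution power of the
identity. In Sweedler's notation $\Psi^m(u)=\sum u_{(1)}\cdots u_{(m)}$.
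After any extension of scalars, $\Psi^m(g)=g^m$ for group-like $g$.

\begin{lem}\label{easy}
{\rm (i)} $\Psi^m$ acts on $W^{(j)}$ by $m^j$.
\par{\rm (ii)} For $u\in W$ we have
$\Psi^m(X_nu)\equiv mX_n\Psi^m(u)$ modulo commutators.
\par{\rm (iii)} $W^{(j)}\subseteq N_r$ for $j\ge r$.
\end{lem}
\begin{proof}
(i) For a Lie polynomial $\ell$ the series $e^{t\ell}$ is group-like, so
$\Psi^m(e^{t\ell})=e^{mt\ell}$.

(ii) Since $X_n$ is primitive,
\[
\Psi^m(X_nu)=\sum_{i=1}^m\sum
u_{(1)}\cdots u_{(i-1)}\,X_n\,u_{(i)}\cdots u_{(m)} .
\]
Rotate the $i$-th term so that it begins with $X_n$. By cocommutativity
the result is $X_n\Psi^m(u)$.

(iii) We have $\ell^j=\ell^{j-r}\ell^r$.
\end{proof}

Part (iii) gives $\bigoplus_{j\ge r}W^{(j)}\subseteq N_r$. The next lemma
shows that this inclusion is strict for $2\le r\le n-2$.

\begin{lem}\label{bernoulli}
Let $1\le j<r\le n-2$, with $r-j$ odd. Then some element of $N_r$ has a
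non-zero component in $W^{(j)}$.
\end{lem}
\begin{proof}
Choose a non-zero Lie polynomial $L$ that is multilinear in
$X_{r+1},\dots,X_{n-1}$. There is at least one such variable, because
$r\le n-2$. Put
\[
u=L\sum_{\sigma\in S_r}X_{\sigma(1)}\cdots X_{\sigma(r)}\in N_r .
\]
Substitute a new variable $Y$ for each of $X_1,\dots,X_r$. This
substitution respects the decomposition by powers of Lie polynomials and
takes $u$ to $r!\,LY^r$. It is therefore enough to show that the $j$-th
component of $LY^r$ is not zero.

Modulo $s^2$, the Baker--Campbell--Hausdorff formula reads
\[
e^{sL}e^Y=\exp\Big(Y+s\sum_{i\ge0}\frac{B_i}{i!}\,\ad_Y^i(L)\Big),
\]
where the $B_i$ are the Bernoulli numbers. The $j$-th term of the
exponential series on the right is the $j$-th component of both sides.
Take the coefficient of $s$ and the part of degree $r$ in $Y$. We find
that the $j$-th component of $LY^r/r!$ is
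\[
\frac{B_i}{i!\,j!}\sum_{a+b=j-1}Y^a\,\ad_Y^i(L)\,Y^b,
\qquad i=r+1-j .
\]
Here $i$ is even, so $B_i\ne0$. In the sum, the words beginning with
$Y^r$ add up to $Y^rL$, which is not zero.
\end{proof}

For $r=2$, $j=1$ and $L=X$, the decomposition in question is
\[
XY^2=\tfrac13(XY^2+YXY+Y^2X)+\tfrac12\big([X,Y]Y+Y[X,Y]\big)
+\tfrac16[Y,[Y,X]] .
\]
Its last term is responsible for the failure of (\ref{rank}) in degree
four.

\section{Proof of Proposition \ref{key}}\label{proof}

\begin{lem}\label{adams}
Let $v$ be multilinear in $X_1,\dots,X_n$ and let $\xi\in K_n(R)$. Then
\[
\langle\tau(v),\psi^m\xi\rangle=\langle\tau(\Psi^mv),\xi\rangle .
\]
\end{lem}
\begin{proof}
We may assume that $v=X_{i_1}\cdots X_{i_n}$ is a word. Choose $r$ such
that $\xi$ comes from $H_n(\GL_r(R))$.

Let $\rho:\GL_r\to\GL_N$ be a representation over $\z$, with derivative
$\rho'$. The ring homomorphism $\epsilon+s\delta_i:R\to k[s]/(s^2)$ takes
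$g$ to $(1+s\,d_i(g))\epsilon(g)$. Hence $d_i(\rho(g))=\rho'(d_i(g))$,
and $\rho^*\tau(v)=[T_\rho]$, where
\[
T_\rho(Z_1,\dots,Z_n)=\tr\big(\rho'(Z_{i_1})\cdots\rho'(Z_{i_n})\big).
\]
Over the ring $k[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$ put
\[
g(t)=(1+t_{i_1}Z_{i_1})\cdots(1+t_{i_n}Z_{i_n}).
\]
Then $T_\rho(Z_1,\dots,Z_n)$ is the coefficient of $t_1\cdots t_n$ in
$\tr\rho(g(t))$. This expression is additive in the character of $\rho$,
and the class $\tau(v)$ is additive for block sum. So the same formula
computes the pullback of $\tau(v)$ along the map attached to any virtual
representation.

For $\psi^m$ we must therefore take the coefficient of $t_1\cdots t_n$ in
$\tr(g(t)^m)$. Since $t_i^2=0$, the element
$(1+t_{i_1}X_{i_1})\cdots(1+t_{i_n}X_{i_n})$ of the free algebra is
group-like, and its coefficient of $t_1\cdots t_n$ is $v$. The
corresponding coefficient of its $m$-th power is thus $\Psi^mv$. So
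$(\psi^m)^*\tau(v)$ and $\tau(\Psi^mv)$ agree on $H_n(\GL_r(R))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(i) Let $u\in W^{(j)}$. Lemmas \ref{adams} and \ref{easy} give
\[
m^w\,\Phi(\xi)(u)=m^{j+1}\,\Phi(\xi)(u)
\]
for all $m\ge1$. Take $m=2$.

(ii) Let $u$ be an element of the form (\ref{generators}). By the
Cayley--Hamilton theorem, an $r\times r$ matrix $Y$ satisfies
\[
Y^r=\sum_{i=1}^r c_i(Y)\,Y^{r-i},
\]
where $c_i(Y)$ is a polynomial in the $\tr(Y^e)$, $e\ge1$, with rational
coefficients and no constant term. Hence
\[
\tr(X_naY^rb)=\sum_{i=1}^rc_i(Y)\,\tr(X_naY^{r-i}b).
\]
Put $Y=t_1m_1+\dots+t_rm_r$ and take the coefficient of $t_1\cdots t_r$.
This expresses $\tr(X_nu)$, as a form on $M_r(k)^n$, as a rational linear
combination of products of at least two traces of non-empty words in
disjoint sets of variables.

By (\ref{cup}) there is then a class $\beta\in H^n(\GL(R),k)$, a linear
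combination of cup products of classes $\tau(v)$ of positive degree, such
that $\tau(X_nu)-\beta$ restricts to zero on $\GL_r(R)$. Since $\xi$
comes from $H_n(\GL_r(R))$, we get
$\Phi(\xi)(u)=\langle\beta,\xi\rangle$. Since $\xi$ is primitive,
$\langle\beta,\xi\rangle=0$.

(iii) Let $u_0\in W$ be a word and write $X_nu_0=X_{i_1}\cdots X_{i_n}$.
Define $n\times n$ matrices $E_1,\dots,E_n$ by $E_{i_a}=e_{a,a+1}$, where
$e_{a,b}$ is a matrix unit and the indices are read modulo $n$. Put
\[
g_i=1+x_iE_i\in\GL_n(R).
\]
These matrices commute, because $x_ix_j=0$ for $i\ne j$. So the class
$z=\mathbf c(g_1,\dots,g_n)$ is defined. We have $\epsilon(g_i)=1$,
$d_i(g_i)=E_i$ and $d_i(g_j)=0$ for $i\ne j$. Therefore
\[
\langle[T],z\rangle=T(E_1,\dots,E_n)
\]
for every invariant form $T$. For a permutation $(j_1,\dots,j_n)$ of
$(1,\dots,n)$, the trace of $E_{j_1}\cdots E_{j_n}$ is $1$ if
$(j_1,\dots,j_n)$ is a rotation of $(i_1,\dots,i_n)$, and is $0$
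otherwise.

The classes $\tau(v)$ vanish on the kernel of $\pi$. Hence $\Phi(\pi z)$
takes the value $1$ on $u_0$ and $0$ on all other words of $W$. As $u_0$
varies, these functionals form a basis of $\Hom_\q(W,\q)$.

Finally, under a homomorphism from $R$ to a field, at most one $x_i$ has
non-zero image. Since $n\ge2$, some $g_i$ maps to the identity. So $z$
maps to zero, and by naturality so does $\pi z$.
\end{proof}

\section{Failure of the rank conjecture}

We now come to the main theorem.

\begin{thm}\label{main}
Let $R$ be a local ring with residue field of characteristic zero, and
let $n\ge4$. Assume one of the following.
\par{\rm (a)} $R$ contains a cross of size $n$.
\par{\rm (b)} $R$ is noetherian of dimension one, and its completion
$\hat R$ is reduced and contains a cross of size $n$.

Let $2\le w\le r\le n-2$, with $w\equiv r\pmod2$. Then
\[
K_n^{(w)}(R)\not\subseteq F_rK_n(R)+\gamma^{r+1}K_n(R).
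\]
\end{thm}
\begin{proof}
We first choose the derivations so that the image of $\Phi$ contains
$\Hom_\q(W,\q)$. In case (a) this is Proposition \ref{key}(iii).

In case (b), choose derivations of $\hat R$ as in Lemma \ref{derivations}
and restrict them to $R$. The map $\Phi$ for $R$ is then the composite of
$K_n(R)\to K_n(\hat R)$ with the map $\Phi$ for $\hat R$. Let $f\in\m$ be
a non-zero-divisor. It remains one in $\hat R$, and
$R/f^e\simeq\hat R/f^e$ for all $e\ge1$. Under these conditions Karoubi's
Mayer--Vietoris sequence for analytic isomorphisms \cite[V.7.5]{weibel}
applies, and
\[
K_n(R)\to K_n(\hat R)\oplus K_n(R[1/f])\to K_n(\hat R[1/f])
\]
is exact. The ring $\hat R[1/f]$ is a finite product of fields. So the
classes in $K_n(\hat R)$ provided by Proposition \ref{key}(iii) vanish in
$K_n(\hat R[1/f])$, and hence lift to $K_n(R)$. This proves the claim in
case (b).

By Lemma \ref{bernoulli}, applied with $j=w-1$, there is $u\in N_r$ with
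a non-zero component in $W^{(w-1)}$. Choose $\varphi:W\to\q$ that
vanishes on $W^{(j)}$ for $j\ne w-1$ and satisfies $\varphi(u)\ne0$. Let
$\xi'\in K_n(R)$ satisfy $\Phi(\xi')=\varphi$, and let $\xi$ be the
component of $\xi'$ in $K_n^{(w)}(R)$. By Proposition \ref{key}(i),
$\Phi(\xi)=\varphi$.

Suppose that $\xi=\eta+\zeta$, with $\eta\in F_rK_n(R)$ and
$\zeta\in\gamma^{r+1}K_n(R)$. By Proposition \ref{key}(i), $\Phi(\zeta)$
vanishes on $W^{(j)}$ for $j<r$. For $j\ge r$, the functional $\Phi(\xi)$
vanishes on $W^{(j)}$ because $w-1<r$, and so does $\Phi(\eta)$, by
Proposition \ref{key}(ii) and Lemma \ref{easy}(iii). Thus
$\Phi(\zeta)=0$ and $\Phi(\eta)=\varphi$. But $\Phi(\eta)$ vanishes on
$N_r$, whereas $\varphi(u)\ne0$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor-main}
Let $n\ge4$, and let $R$ be the Artinian ring $A_n$ or the local domain
$D_n$.
\par{\rm (i)} For every $r$ with $2\le r\le n-2$, the decomposition
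{\rm(\ref{rank})} fails, and $K_n^{(r)}(R)\not\subseteq F_rK_n(R)$.
\par{\rm (ii)} Let $2\le w\le n-2$. If $n-w$ is even, then
$K_n^{(w)}(R)\not\subseteq F_{n-2}K_n(R)$. If $n-w$ is odd, then
$K_n^{(w)}(R)\not\subseteq F_{n-3}K_n(R)$.
\end{cor}
\begin{proof}
For (i) take $w=r$ in Theorem \ref{main}. For (ii) take $r=n-2$ or
$r=n-3$.
\end{proof}

\begin{rem}
In case (b) the lifts can be chosen to vanish in $K_n(R[1/f])$. So the
classes we obtain for $D_n$ vanish over its field of fractions, and they
give no information on the conjecture for fields.
\end{rem}

\section{Rank filtration and nil algebras}

In this section $R=A_n=\q\oplus V$, where $V$ has the basis
$x_1,\dots,x_n$, and $\delta_i$ is the coefficient of $x_i$. We show that
for multilinear classes Proposition \ref{key}(ii) is the only restriction
on the rank.

The group $(\q^\times)^n$ acts on $A_n$ by scaling the $x_i$. We have
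$\GL_r(A_n)=M_r(V)\rtimes\GL_r(\q)$ and
$H_q(M_r(V))=\bigwedge^q_\q M_r(V)$. In the Lyndon--Hochschild--Serre
spectral sequence of this extension, the diagonal element $(t,\dots,t)$
acts on the $q$-th row by $t^q$. So the spectral sequence degenerates,
and $H_j(\GL_r(A_n))$ is the direct sum of the eigenspaces
\begin{equation}\label{eigen}
H_j(\GL_r(A_n))^a\simeq
H_{j-|a|}\Big(\GL_r(\q),\big({\textstyle\bigwedge^{|a|}}M_r(V)\big)^a\Big)
\end{equation}
for the characters $t_1^{a_1}\cdots t_n^{a_n}$ with all $a_i\ge0$. Here
$|a|=\sum a_i$. This decomposition is compatible with stabilization, the
Hopf algebra structure and the Adams operations. Put $\one=(1,\dots,1)$.
We call $K_n(A_n)^\one$ the \emph{multilinear part} of $K_n(A_n)$.

A \emph{trace monomial} is a formal product of traces of non-empty cyclic
words. We use the fundamental theorems of matrix invariant theory in
characteristic zero \cite{procesi}, \cite{razmyslov}, in the following
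form. The invariant multilinear forms on $M_r^n$ are spanned by the
multilinear trace monomials. The linear relations among these are spanned
by the multilinear expressions obtained by multiplying
\begin{equation}\label{fundamental}
\sum_{\sigma\in S_{r+1}}\sgn(\sigma)
\prod_{(i_1\cdots i_e)}\tr(m_{i_1}\cdots m_{i_e})
\end{equation}
by a trace monomial, possibly $1$. Here $m_0,\dots,m_r$ are non-empty
words, $S_{r+1}$ permutes $0,\dots,r$, and the product is over the cycles
of $\sigma$.

\begin{thm}\label{nil}
Let $n\ge2$. The map $\Phi$ restricts to an isomorphism
$K_n(A_n)^\one\simeq\Hom_\q(W,\q)$. It induces isomorphisms
\begin{align*}
K_n^{(w)}(A_n)^\one&\simeq\Hom_\q(W^{(w-1)},\q),\\
F_rK_n(A_n)^\one&\simeq\Hom_\q(W/N_r,\q).
\end{align*}
\end{thm}
\begin{proof}
By (\ref{eigen}), $H_n(\GL_r(A_n))^\one$ is the space of coinvariants of
$\GL_r(\q)$ in $M_r(\q)^{\otimes n}$. The tensor
$Z_1\otimes\dots\otimes Z_n$ corresponds to
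$\mathbf c(1+x_1Z_1,\dots,1+x_nZ_n)$, on which $[T]$ takes the value
$T(Z_1,\dots,Z_n)$. So $T\mapsto[T]$ identifies the invariant forms with
the dual of $H_n(\GL_r(A_n))^\one$.

Let $P$ be the vector space with basis the multilinear trace monomials in
$X_1,\dots,X_n$. Let $I_r\subseteq P$ be the space of relations for
$r\times r$ matrices; it is zero for $r\ge n$. Then $H_n(\GL(A_n))^\one$
is dual to $P$, and the image of $H_n(\GL_r(A_n))^\one$ in it is the
annihilator of $I_r$.

Let $y\in H_n(\GL(A_n))^\one$. Its reduced coproduct lies in the sum of
the spaces $H_j^a\otimes H_{n-j}^b$ with $a+b=\one$ and $0<j<n$. By
(\ref{eigen}), such a space is zero unless $j=|a|$ and $n-j=|b|$. In that
case the argument above shows that the two factors are dual to the spaces
of trace polynomials in two complementary non-empty sets of variables. By
(\ref{cup}), $y$ is therefore primitive if and only if it annihilates the
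span $P'$ of the monomials with at least two trace factors. Now
$u\mapsto\tr(X_nu)$ is an isomorphism $W\simeq P/P'$. This proves the
first statement, and Proposition \ref{key}(i) gives the one on weights.

It remains to see that the image of $I_r$ in $P/P'\simeq W$ is $N_r$. The
product of (\ref{fundamental}) with a non-trivial trace monomial lies in
$P'$. Modulo $P'$, the expression (\ref{fundamental}) itself equals
\[
(-1)^r\sum_{\sigma\in S_r}\tr(m_0m_{\sigma(1)}\cdots m_{\sigma(r)}).
\]
It is symmetric in $m_0,\dots,m_r$, so we may assume that $X_n$ occurs in
$m_0$, say $m_0=bX_na$. The corresponding element of $W$ is then $(-1)^r$
times the element (\ref{generators}). These elements span $N_r$.
\end{proof}

Let $\nu(r)$ be the least integer such that all products of $\nu(r)$
elements vanish in every non-unital associative $\q$-algebra satisfying
the identity $y^r=0$. Kuzmin \cite{kuzmin} and Razmyslov \cite{razmyslov}
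proved, respectively, the lower and the upper bound in
\[
r(r+1)/2\le\nu(r)\le r^2 .
\]

\begin{cor}
Let $n\ge2$.
\par{\rm (i)} $F_rK_n(A_n)^\one\ne0$ if and only if $n\le\nu(r)$. In
particular $F_rK_n(A_n)^\one=0$ for $n>r^2$, while
$\dim K_n^{(2)}(A_n)^\one=(n-2)!$.
\par{\rm (ii)} Fix $w\ge2$ and $r\ge1$. For all sufficiently large $n$,
the composite
\[
H_n(\GL_r(A_n))\to H_n(\GL(A_n))\overset{\pi}{\to}K_n(A_n)\to
K_n^{(w)}(A_n)
\]
is not surjective.
\end{cor}
\begin{proof}
(i) We have $W=N_r$ exactly when $X_1\cdots X_{n-1}=0$ follows from the
identity $y^r=0$, that is, when $n-1\ge\nu(r)$. The space $W^{(1)}$ of
multilinear Lie polynomials in $n-1$ variables has dimension $(n-2)!$.

(ii) The composite respects multilinear parts, and
$\dim H_n(\GL_r(A_n))^\one\le r^{2n}$. The space $W^{(w-1)}$ contains the
symmetrized products of $X_1,\dots,X_{w-2}$ with the multilinear Lie
polynomials in the other $n-w+1$ variables. So its dimension is at least
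$(n-w)!$, which exceeds $r^{2n}$ for large $n$.
\end{proof}

\begin{rem}
The conjecture is sometimes weakened by asking only that $K_n^{(w)}$ be
reached from $\GL_w$ modulo decomposable classes and the other weights.
Part (ii) shows that over local rings this fails as well, even if $\GL_w$
is replaced by $\GL_r$ with $r$ any function of $w$.
\end{rem}

\end{document}
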